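\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newenvironment{algo}[1]{\begin{tcolorbox}[colback=white,arc=0pt,boxrule=1pt]\underline{#1}\par\smallskip}{\end{tcolorbox}}

\title{Deterministic Fully Polynomial-Time Decoding and\\ Near-Optimal List Recovery of Folded Reed-Solomon Codes}
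\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that list decodes folded Reed-Solomon (FRS) codes of rate $R$ up to radius $1-R-\eps$ in time $\poly(1/\eps)\cdot\tO(n)$. This answers a question of Ashvinkumar, Habib and Srivastava, who reached this running time with randomness and whose deterministic decoder is doubly exponential in $1/\eps$.

For list recovery from input lists of size $\ell$, we show that the output list has size at most $\ell^{R/\eps}\cdot\poly(\ell/\eps)$. This matches the known lower bound up to the polynomial factor. We find the list in time $\ell^{R/\eps}\cdot\poly(\ell/\eps)\cdot\tO(n)$ with randomness, and deterministically with the polynomial factor replaced by a quasi-polynomial one. We also disprove the exact trade-off for list recovery conjectured by Chen and Zhang.

The main tool is uncrossing: two constraints are replaced by their span and their intersection.
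\end{abstract}

\section{Introduction}

A code of block length $N$ over an alphabet $\Sigma$ is a set $\mathcal C\subseteq\Sigma^N$, and its rate is $R=\frac1N\log_{|\Sigma|}|\mathcal C|$. A list decoder receives a word $g\in\Sigma^N$. It must return the list $\calL(g,\eta)$ of all codewords that differ from $g$ in less than an $\eta$ fraction of the coordinates.

\paragraph{List Decoding Capacity.}
Over large alphabets, the best codes of rate $R$ have short lists at radius $1-R-\eps$, and $1-R$ is the limit. The first explicit codes to approach this limit were the folded Reed-Solomon (FRS) codes of Guruswami and Rudra~\cite{GR08}. Their lists are now known to have size $O(1/\eps)$, by work of Chen and Zhang~\cite{CZ25}; Srivastava~\cite{Sri25} concurrently proved $O(1/\eps^2)$. In this introduction, an FRS codeword consists of $n$ elements of a field of size $\poly(n)$, grouped into $N=n/m$ symbols.

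\paragraph{Algorithmic challenges.}
FRS decoders first compute an affine subspace of dimension $O(1/\eps)$ that contains the list~\cite{Gur11,GW13}. This takes deterministic time $\poly(1/\eps)\cdot\tO(n)$~\cite{GHKS24}. They then \emph{prune} the subspace to extract the list. Kopparty, Ron-Zewi, Saraf and Wootters~\cite{KRSW23} gave a randomized pruning algorithm that is exponential in $1/\eps$ (see also~\cite{Tam24}). Ashvinkumar, Habib and Srivastava~\cite{AHS25} gave two more: a randomized one with running time $\poly(1/\eps)\cdot\tO(n)$, and a deterministic one with running time $(1/\eps)^{O(2^{1/\eps})}\cdot\tO(n)$. They asked for a deterministic algorithm that is polynomial in both $n$ and $1/\eps$.

\paragraph{List Recovery.}
Here the decoder receives sets $S_1,\dots,S_N\subseteq\Sigma$ of size at most $\ell$. It must return the list $\calL(S,\eta)$ of codewords $h$ such that $h(i)\notin S_i$ for less than an $\eta$ fraction of the $i$. At radius $1-R-\eps$, every linear code has lists of size at least $\ell^{\lfloor R/\eps\rfloor}$~\cite{CZ25,LMS25,LS25}. The best upper bound for FRS codes is $(\ell/(R+\eps))^{R/\eps+O(1)}$, proved by Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ25} through a discrete Brascamp--Lieb inequality. The best algorithm, due to Goyal and Guruswami~\cite{GG25}, is randomized and takes time $\ell^{O((\log\ell)/\eps)}\cdot\poly(\ell/\eps)\cdot\tO(n)$. They asked whether their bounds can be improved to match~\cite{BCDZ25}.

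\subsection{Our Results}

\subsubsection{Deterministic Fully Polynomial Time Pruning}

Our first result has the guarantees of both algorithms of~\cite{AHS25} at once.

\begin{theorem}[Informal version of Corollary~\ref{cor:decode}]\label{thm:intro1}
FRS codes of rate $R$ with $m=\Theta(1/\eps^2)$ can be list decoded up to radius $1-R-\eps$ by a deterministic algorithm in time $\poly(1/\eps)\cdot\tO(n)$.
\end{theorem}

The formal statement reaches, for every $s\le m$, the exact radius at which~\cite{CZ25} bounds the list size by $s$.

\paragraph{Proof Technique.}
Each coordinate defines an affine subspace, and we seek the points that lie in many of these. If two subspaces meet, replacing them by their span and their intersection preserves the total dimension and lowers the count of no point. Repeating this makes any two subspaces nested or disjoint. Disjoint subspaces can then be treated like the distinct items in the heavy hitters algorithm of Misra and Gries~\cite{MG82}.

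\subsubsection{Near-Optimal List Recovery}

\begin{theorem}[Informal version of Corollary~\ref{cor:recover}]\label{thm:intro2}
For FRS codes of rate $R$ with $m=\Theta(\ell/\eps^3)$, every list $\calL(S,1-R-\eps)$ has size at most $\ell^{R/\eps}\cdot\poly(\ell/\eps)$. It can be found
\begin{enumerate}[(i)]
\item by a randomized algorithm in time $\ell^{R/\eps}\cdot\poly(\ell/\eps)\cdot\tO(n)$, and
\item by a deterministic algorithm in time $\ell^{R/\eps}\cdot2^{O(\log^3(2\ell/\eps))}\cdot\tO(n)$.
\end{enumerate}
\end{theorem}

The hidden constants are absolute. The list size is optimal up to the polynomial factor, and so is the time in (i), because the list has to be written down. For fixed $R$, the list size improves on~\cite{BCDZ25} by a factor exponential in $1/\eps$.

Chen and Zhang conjectured an exact trade-off between radius and list size~\cite[Conjecture~3.6]{CZ25}. It holds at radius zero~\cite{BCDZ25}, and was recently listed as open otherwise~\cite{CCSZ26}. Theorem~\ref{thm:intro2} confirms the growth rate $\ell^{R/\eps}$ that it predicts. Proposition~\ref{prop:false} shows that the exact statement is false.

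\paragraph{Proof Technique.}
We extend uncrossing from subspaces to integer-valued functions on their cosets. A few passes over the coordinates then give a deterministic algorithm that matches the bound of~\cite{BCDZ25} up to a polynomial factor (Section~\ref{sec:tables}). The factor $1/(R+\eps)$ in the base of that bound is the price of not knowing where a codeword agrees with the input. A short random walk either finds the codeword outright or approximately locates these coordinates (Section~\ref{sec:walk}). To remove the randomness, we reduce to instances with few coordinates, on which the walks can be enumerated (Section~\ref{sec:derand}).

\subsection{Related Work}

The cost function $s\dim+1$ that we use throughout comes from~\cite{Sri25,AHS25}. The walk of Section~\ref{sec:walk} is essentially that of~\cite{AHS25}, in the input-oblivious form of Goyal and Guruswami~\cite{GG25}. What is new there is stopping it early and using the subspaces it visits as weights.

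Uncrossing is a standard method in combinatorial optimization. Section~\ref{sec:tables} follows the idea, known from database joins~\cite{NPRR12,ANS17}, of turning the proof of an entropy inequality into an algorithm. Its updates to a chain of subspaces resemble those in the noncommutative rank algorithm of Hamada and Hirai~\cite{HH21}, and its potential is of multiplicative weights type.

Reed-Solomon codes over prime fields have recently been decoded up to capacity~\cite{BCP26,Jer26}, in polynomial time with an exponent that depends on $\eps$. Deterministic decoders with almost linear time and small space are given in~\cite{FRW26} for constant $\eps$. Nonlinear subcodes can have much shorter lists for list recovery~\cite{BCC26}.

\subsection{Discussion}

The statement one would most like is a deterministic algorithm with running time $\ell^{R/\eps}\cdot\poly(\ell/\eps)\cdot\tO(n)$ for all $\ell$. We prove this for $\ell=1$. For $\ell\ge2$ we fall short, needing either randomness or a quasi-polynomial factor. We have not optimized any of the polynomials.

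Our pruning algorithms use only the subspace design inequality of Definition~\ref{def:instance}. They therefore apply to any code that satisfies it, once a subspace containing the list is given. Unlike the deterministic algorithm of~\cite{AHS25}, they do not apply to arbitrary linear codes.

\section{Preliminaries}

\paragraph{Folded Reed-Solomon Codes.}
A \emph{flat} is a nonempty affine subspace over $\F_q$.

\begin{definition}
Let $n=mN<q$ and let $\gamma\in\F_q$ have order at least $n$. The $m$-folded Reed-Solomon code of rate $R$ has one codeword for each $f\in\F_q[X]$ of degree less than $Rn$. Its $i$-th symbol is $(f(\gamma^{(i-1)m}),\dots,f(\gamma^{im-1}))$. For $1\le k\le m$ we write $\tau_k=mR/(m-k+1)$.
\end{definition}

\begin{lemma}[\cite{GK16}]\label{lem:gk}
Every linear subspace $W$ of this code with $\dim W\le k\le m$ satisfies
\[\E_{i\in[N]}\dim\{w\in W:w(i)=0\}\le\tau_k\dim W.\]
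\end{lemma}

\begin{theorem}[\cite{Gur11,GW13,GHKS24,GHKS25}]\label{thm:flat}
There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}[(a)]
\item For $1\le s\le m$, the list $\calL(g,\frac s{s+1}(1-\tau_s))$ lies in a flat of dimension at most $s$.
\item For $m\ge C_0\ell/\eps^2$, the list $\calL(S,1-R-\eps)$ lies in a flat of dimension at most $C_0\ell/\eps$.
\end{enumerate}
In both cases the flat can be computed deterministically in time $\poly(m,\log q)\cdot\tO(N)$.
\end{theorem}

For these formulations see~\cite[Section~2]{AHS25} and~\cite[Section~2]{GG25}. The algorithms of~\cite{GHKS24,GHKS25} use randomness only in their pruning step, which is not part of this theorem.

\paragraph{The Pruning Problem.}

\begin{definition}\label{def:instance}
An \emph{instance} consists of subspaces $K_1,\dots,K_N$ of $V=\F_q^k$, where $k\ge1$, and sets $H_1,\dots,H_N\subseteq V$, where $H_i$ is a union of at most $\ell$ cosets of $K_i$. The \emph{agreement} of $x\in V$ is $\agr(x)=\Pr_i[x\in H_i]$. For $\tau\in[0,1]$, the instance is a \emph{$\tau$-design} if
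\[\E_i\dim(W\cap K_i)\le\tau\dim W\qquad\text{for every subspace }W\subseteq V.\]
\end{definition}

Given a $k$-dimensional flat in an FRS code, parametrize it by $V$. Let $H_i$ be the set of points whose $i$-th symbol lies in $S_i$, and let $K_i$ be the kernel of the linear part of the $i$-th symbol. Gaussian elimination builds this instance with $N\cdot\poly(m,\ell)$ field operations. By Lemma~\ref{lem:gk}, it is a $\tau$-design for every $\tau\in[\tau_k,1]$.

\paragraph{Miscellanea.}
The notation $O^*(\cdot)$ hides factors polynomial in $k$, $\ell$, $1/\eps$, $\log q$ and the logarithm of its argument. Testing one point takes time $O^*(N)$, so it suffices to produce a small superset of the list. Subspaces and cosets are stored in reduced echelon form. Irrational thresholds may be rounded to rationals, which affects only hidden factors.

Given an integer $s\ge1$, the \emph{cost} of a flat or subspace is $c(X)=s\dim X+1$. The cost of a family is the sum of the costs of its members. Finally, for $0<\eps\le a\le1$ we have
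\begin{equation}\label{eq:slack}
\frac a{\eps-\eps^2/2}=\frac a\eps+\frac a{2-\eps}\le\frac a\eps+1.
\end{equation}

\section{A Deterministic Fully Polynomial-Time Pruning Algorithm}\label{sec:decode}

In this section $\ell=1$, so each $H_i$ is a flat or is empty.

\paragraph{Warm-Up: Points.}
Suppose that every $H_i$ is a single point. The Misra--Gries algorithm stores the points as they arrive. Whenever it holds $t$ distinct points, it discards one copy of each. This happens at most $N/t$ times, so every point that occurs more often survives. We will do the same with disjoint flats in place of distinct points, and cost in place of cardinality.

\subsection{Pruning by Uncrossing}

Two flats $X,Y$ \emph{cross} if they meet and neither contains the other. Their affine span $X\vee Y$ then satisfies
\begin{equation}\label{eq:uncross}
c(X\vee Y)+c(X\cap Y)=c(X)+c(Y),\qquad \mathbf 1_{X\vee Y}+\mathbf 1_{X\cap Y}\ge\mathbf 1_X+\mathbf 1_Y.
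\end{equation}
Let $\calF$ be a multiset of flats, no two of which cross. A \emph{layer} of $\calF$ is either the set of its distinct maximal members, or the set of its distinct members of one given dimension. The flats in a layer are pairwise disjoint.

\begin{algo}{\textbf{Algorithm 1:} \textsc{Cover}}
\underline{Input}: An instance with $\ell=1$, an integer $s\ge1$, and a flat $U\subseteq V$ of dimension $d\ge1$.
\begin{enumerate}
\item Let $\calP$ be the multiset of the nonempty sets $U\cap H_i$, and let $\calF=\emptyset$.
\item While $\calP$ is nonempty:
\begin{enumerate}[(a)]
\item Remove a flat $X$ from $\calP$. If $X$ crosses some $Y\in\calF$, remove one copy of $Y$ from $\calF$ and add $X\vee Y$ and $X\cap Y$ to $\calP$. Otherwise add $X$ to $\calF$.
\item While some layer of $\calF$ costs at least $c(U)$, discard one copy of each flat in that layer.
\end{enumerate}
\item Output the distinct maximal members of $\calF$.
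\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:cover}
On a $\tau$-design, \textsc{Cover} outputs flats of total cost less than $c(U)$. Their union contains every $x\in U$ with $\agr(x)>\tau+\frac{1-\tau}{s+1}$.
\end{lemma}

\begin{proof}
No two members of $\calF$ ever cross. The output is a layer, so step 2(b) gives the bound on its cost.

Let $\mathcal M$ be the multiset union of $\calP$ and $\calF$, and let $D$ be the number of layers discarded so far. We claim that at all times, for every $x\in U$,
\[c(\mathcal M)+D\cdot c(U)\le N(s\tau d+1),\qquad |\{X\in\mathcal M:x\in X\}|+D\ge N\cdot\agr(x).\]
Let $W$ be the direction of $U$. A nonempty $U\cap H_i$ has direction $W\cap K_i$, so the first inequality holds initially by the design property. The second holds initially with equality. Step 2(a) preserves both by~\eqref{eq:uncross}. A discarded layer costs at least $c(U)$ and covers $x$ at most once, so step 2(b) preserves both as well.

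The first inequality gives
\[\frac DN\le\frac{s\tau d+1}{sd+1}=\tau+\frac{1-\tau}{sd+1}\le\tau+\frac{1-\tau}{s+1}.\]
By the second, any $x$ with larger agreement lies in a member of the final $\calF$, and hence in a maximal one.
\end{proof}

\begin{proposition}\label{prop:covertime}
\textsc{Cover} runs in time $\poly(s,k,\log q)\cdot\tO(N)$.
\end{proposition}

\begin{proof}
The quantity $\sum_{X\in\mathcal M}\dim X\,(d-\dim X)$ is nonnegative and starts at no more than $Nd^2/4$. Discarding does not increase it. Uncrossing $X$ and $Y$ lowers it by
\[2(\dim X-\dim(X\cap Y))(\dim Y-\dim(X\cap Y))\ge2.\]
So there are at most $Nd^2/8$ uncrossings, and at most $N+Nd^2/4$ iterations of step 2. At most $N$ layers are discarded, since each costs at least $c(U)$ and the initial cost is at most $Nc(U)$.

After step 2(b), $\calF$ has fewer than $c(U)$ distinct members of each dimension. We store them with multiplicities. Finding a crossing member, or listing the layers, then takes $\poly(s,k)$ operations.
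\end{proof}

\begin{theorem}\label{thm:decode}
Given a $\tau$-design with $\ell=1$ and an integer $s\ge1$, all $x$ with $\agr(x)>\tau+\frac{1-\tau}{s+1}$ can be found deterministically in time $\poly(s,k,\log q)\cdot\tO(N)$.
\end{theorem}

\begin{proof}
Start with the family $\{V\}$. While it has a member $U$ of positive dimension, replace $U$ by the output of \textsc{Cover} on $U$. By Lemma~\ref{lem:cover}, every desired point stays covered and the cost of the family falls.

The output on $U$ costs at most $s\dim U$, so its dimensions sum to less than $\dim U$. Hence the total dimension of the family also falls, and there are at most $k$ calls. We end with at most $c(V)=sk+1$ points, which we test.
\end{proof}

\subsection{List Decoding FRS Codes}

\begin{corollary}\label{cor:decode}
For an $m$-folded Reed-Solomon code and any $1\le s\le m$, the list $\calL(g,\frac s{s+1}(1-\tau_s))$ can be computed deterministically in time $\poly(m,\log q)\cdot\tO(N)$. For $s=\lceil2/\eps\rceil$ and $m=s^2$, this decodes up to radius $1-R-\eps$ in time $\poly(1/\eps,\log q)\cdot\tO(n)$.
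\end{corollary}

\begin{proof}
If $\tau_s\ge1$ the list is empty. Otherwise apply Theorem~\ref{thm:decode} with $\tau=\tau_s$ to the flat of Theorem~\ref{thm:flat}(a), noting that $1-\frac s{s+1}(1-\tau)=\tau+\frac{1-\tau}{s+1}$. For $m=s^2$ we have $\tau_s\le R+1/s$, so the radius is at least $1-R-2/s$.
\end{proof}

\section{A Weighted Pruning Algorithm for List Recovery}\label{sec:tables}

From now on $\ell$ is arbitrary, the instance is a $\tau$-design, and $a=\tau+\eps\le1$ with $\eps>0$. The \emph{list} of the instance is $\{x:\agr(x)\ge a\}$.

\subsection{Uncrossing Tables}

A \emph{table over a subspace $X$} is a function $\phi:V/X\to\Z_{\ge0}$, which we also view as a function on $V$. Its \emph{mass} $|\phi|$ is the sum of its values on $V/X$. We store only the nonzero entries, of which there are at most $|\phi|$.

Let $\phi$ and $\psi$ be tables over $X$ and $Y$. Let $\bar\phi(x)$ be the sum of $\phi$ over the cosets of $X$ inside $x+X+Y$, and define $\bar\psi$ likewise. With $0/0=0$, put
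\[\phi\vee\psi=\max(\bar\phi,\bar\psi),\qquad\phi\wedge\psi=\left\lfloor\frac{\phi\,\psi}{\phi\vee\psi}\right\rfloor.\]
These are tables over $X+Y$ and $X\cap Y$ respectively.

\begin{lemma}\label{lem:gate}
Let $Q\ge1$ and $\lambda(y)=\ln(1+y/Q)$.
\begin{enumerate}[(i)]
\item $|\phi\vee\psi|+|\phi\wedge\psi|\le|\phi|+|\psi|$ and $|\phi\wedge\psi|\le|\psi|$.
\item At every point of $V$, $\ \lambda(\phi\vee\psi)+\lambda(\phi\wedge\psi)\ge\lambda(\phi)+\lambda(\psi)-1/Q$.
\item Both tables can be computed in time $O^*(1+|\phi|+|\psi|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a coset of $X+Y$. The cosets of $X\cap Y$ inside it correspond bijectively to pairs consisting of a coset of $X$ and a coset of $Y$ inside it. So the entries of $\phi\wedge\psi$ there sum to at most $\bar\phi\bar\psi/\max(\bar\phi,\bar\psi)=\min(\bar\phi,\bar\psi)$. Summing over the cosets of $X+Y$ gives (i).

For (ii), let $v,w,y$ be the values of $\phi,\psi,\phi\vee\psi$ at a point. Then $y\ge v,w$, and we may assume $y>0$. We have
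\[(Q+y)(Q+vw/y)-(Q+v)(Q+w)=Q(y-v)(y-w)/y\ge0.\]
Rounding $vw/y$ down loses at most $1/Q$, because $\lambda'\le1/Q$.

For (iii), sort the entries by their coset of $X+Y$ and then by value. This gives $\phi\vee\psi$. For each entry of $\phi$, scan the entries of $\psi$ in the same coset in decreasing order, until the product falls below $\phi\vee\psi$. Every successful step produces a nonzero entry of $\phi\wedge\psi$, and there are at most $|\psi|$ of those.
\end{proof}

\subsection{Chains}

A \emph{chain} is a sequence of tables $\phi_1,\dots,\phi_t$ over subspaces $W_1\supseteq\dots\supseteq W_t$. We set $W_j=V$ for $j\le0$ and $W_j=0$ for $j>t$. The \emph{depth} of the chain is the largest $r$ with $W_r\ne0$.

To \emph{insert} a table $\psi$ over $K$, we carry it past the positions $j=1,\dots,t$. Whenever the subspace of $\psi$ is not contained in $W_j$, we replace $(\phi_j,\psi)$ by $(\phi_j\vee\psi,\phi_j\wedge\psi)$. At the end we append $\psi$.

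After position $j$, the carried subspace is $K\cap W_j$, where $W_j$ denotes the old subspace. So the new subspaces are
\[W'_j=W_j+(K\cap W_{j-1})\qquad(j\in\Z).\]
In particular $W_j\subseteq W'_j\subseteq W_{j-1}$, and the result is again a chain. An uncrossing can occur only where $W_j\ne W_{j-1}$. There are at most $k$ such positions, and we keep track of them and skip the rest.

For $z>1$, define the potential $G=\sum_{j\in\Z}z^j\dim W_j$. Since $\dim W_j'-\dim W_j=\dim(K\cap W_{j-1})-\dim(K\cap W_j)$, an insertion increases $G$ by
\begin{equation}\label{eq:increment}
(z-1)\sum_{j\in\Z}z^j\dim(K\cap W_j).
\end{equation}
The empty chain has potential $G_0=k\sum_{j\le0}z^j$. A chain of depth $r$ has
\begin{equation}\label{eq:depth}
G\ge\sum_{j\le r}z^j=z^rG_0/k.
\end{equation}

\begin{lemma}\label{lem:depth}
Let $0<\sigma\le1$ and $P\ge16\sigma^{-2}\ln(2k)$. Starting from the empty chain, make $P$ passes, each of which inserts tables over $K_1,\dots,K_N$. Then the final depth $r$ is at most $(\tau+\sigma)PN$.
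\end{lemma}

\begin{proof}
Let $\delta=\sigma/4$ and $z=1+\delta/N$, and let $G_p$ be the potential after pass $p$. Each $W_j$ only grows. So during a pass we may bound~\eqref{eq:increment} using the subspaces at the end of that pass. The design property then gives $G_p-G_{p-1}\le(z-1)\tau NG_p=\delta\tau G_p$.

By~\eqref{eq:depth}, $z^r\le k(1-\delta\tau)^{-P}$. Now $\ln z\ge\frac\delta{N(1+\delta)}$ and $-\ln(1-\delta\tau)\le\frac{\delta\tau}{1-\delta}$. Since $\delta\le1/4$, we get
\[\frac r{PN}\le(1+\delta)\left(\frac{\ln k}{\delta P}+\frac\tau{1-\delta}\right)\le(1+\delta)\delta+\tau\,\frac{1+\delta}{1-\delta}\le\tau+4\delta.\qedhere\]
\end{proof}

\subsection{Pruning with Weights}

For weights $u\in(0,1]^N$ and a nonempty set $A\subseteq[N]$, let $\rho(u,A)=\E_{i\in A}\ln(1/u_i)$. When the weights have average at most $a$ and $|A|\ge aN$, a small value of $\rho$ means that $u$ is close to the indicator of $A$.

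\begin{algo}{\textbf{Algorithm 2:} \textsc{WeightedPrune}}
\underline{Input}: An instance, weights $u\in(0,1]^N$ with $\E_iu_i\le a$, and $\theta\ge0$.
\begin{enumerate}
\item Set $\sigma=\eps^2/2$ and $\kappa=\eps-\sigma$. Set
\[P=\lceil16\sigma^{-2}\ln(2k)\rceil,\quad T=PN,\quad Q=\lceil(k+1)/\kappa\rceil,\quad\Lambda=\lceil e^3(\ell e^\theta)^{a/\kappa}\rceil.\]
\item Starting from the empty chain, make $P$ passes over $i=1,\dots,N$. For each $i$, insert the table $\lfloor Q\Lambda u_i\rfloor\cdot\mathbf 1_{H_i}$ over $K_i$.
\item Add up the final tables that are over the zero subspace. Output the points at which the sum is at least $\kappa TQ$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:weighted}
Let $L=(\ell e^\theta)^{a/\eps+1}$. \textsc{WeightedPrune} runs in time $O^*(LN)$ and outputs $O(\ell L/\eps)$ points. The output contains every $x$ for which some $A\subseteq\{i:x\in H_i\}$ has $|A|\ge aN$ and $\rho(u,A)\le\theta$.
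\end{theorem}

\begin{proof}
By~\eqref{eq:slack}, $\Lambda=O(L)$. By Lemma~\ref{lem:gate}(i), the total mass of the final chain is at most $T\ell Q\Lambda a$. So at most $\ell\Lambda a/\kappa=O(\ell L/\eps)$ points are output.

Fix $x$ and $A$ as in the statement. We have $\ln(1+\Lambda u_i)\ge\ln(1+\Lambda)-\ln(1/u_i)$ and $\ln(1+\Lambda)\ge\theta$. Each insertion involves one initial rounding and at most $k$ uncrossings. Together these lose at most $(k+1)/Q\le\kappa$, by Lemma~\ref{lem:gate}(ii). Hence the final chain satisfies
\[\sum_{j=1}^T\lambda(\phi_j(x))\ge aT\bigl(\ln(1+\Lambda)-\theta\bigr)-\kappa T.\]

Let $b=\tau+\sigma=a-\kappa$. By Lemma~\ref{lem:depth}, the depth $r$ is at most $bT$. The values $\phi_j(x)$ sum to at most the total mass. Since $\lambda$ is concave and increasing with $\lambda(0)=0$,
\[\sum_{j\le r}\lambda(\phi_j(x))\le bT\ln\Bigl(1+\frac{\ell\Lambda a}b\Bigr)\le bT\bigl(\ln(1+\Lambda)+\ln\ell\bigr)+\kappa T,\]
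where the last step uses $b\ln(a/b)\le a-b$. Subtract this from the previous bound and use $\lambda(y)\le y/Q$. By the choice of $\Lambda$,
\[\frac1{QT}\sum_{j>r}\phi_j(x)\ge\kappa\ln(1+\Lambda)-a\theta-b\ln\ell-2\kappa\ge\kappa.\]
So $x$ is output.

It remains to bound the time. A carried table always has mass at most $\ell Q\Lambda$. Each uncrossing adds at most this much mass to a stored table, and strictly enlarges its subspace. So stored tables have mass at most $(k+1)\ell Q\Lambda$. By Lemma~\ref{lem:gate}(iii), the at most $kT$ uncrossings take time $O^*(LN)$ in total. Step 3 is done by sorting.
\end{proof}

Taking $u_i=a$ and $\theta=\ln(1/a)$ gives an algorithmic version of the bound of~\cite{BCDZ25}.

\begin{corollary}\label{cor:uniform}
The list can be found deterministically in time $O^*((\ell/a)^{a/\eps}N)$.
\end{corollary}

\section{The Optimal List Size}\label{sec:walk}

\subsection{Finding Good Weights}

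Let $s=\lceil1/\eps\rceil$ and $C=c(V)=sk+1$. A nonzero subspace $W$ defines the weights
\[u_i(W)=\frac{c(W\cap K_i)}{c(W)}\in[1/C,1].\]
By the design property, $\E_iu_i(W)\le\tau+\frac1{s+1}\le a$.

The \emph{$t$-step walk} starts at $W_0=V$. From $W_j\ne0$ it picks a coordinate $i$ with probability proportional to $u_i(W_j)$, and moves to $W_{j+1}=W_j\cap K_i$. It stops after $t$ steps or on reaching $0$.

If the walk reaches $0$ using coordinates $i_1,\dots,i_j$, then $H_{i_1}\cap\dots\cap H_{i_j}$ has at most $\ell^t$ points. They can be listed by solving one linear system for each choice of cosets. We call these points the \emph{harvest} of the walk.

\begin{lemma}\label{lem:walk}
Let $|A|\ge aN$, $t\ge1$ and $\theta=2(\ln C)/t$. With probability at least $1/(2C)$, the $t$-step walk uses only coordinates of $A$ and does one of the following:
\begin{enumerate}[(i)]
\item it reaches $0$;
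\item it visits a nonzero $W_j$ with $j<t$ and $\rho(u(W_j),A)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the ideal walk that picks each coordinate uniformly from $A$. A step from $W$ lowers $\ln c$ by $\rho(u(W),A)$ in expectation, and the total drop is at most $\ln C$. So the sum of $\rho(u(W_j),A)$ over the steps taken has expectation at most $\ln C$. On a run that does neither (i) nor (ii), this sum exceeds $t\theta=2\ln C$. Such runs therefore have probability at most $1/2$.

Now fix a run $(i_1,\dots,i_j)$ of the ideal walk. It has probability $|A|^{-j}$. The actual walk follows it with probability at least
\[\prod_{p=1}^j\frac{u_{i_p}(W_{p-1})}{aN}=\frac{c(W_j)}{C\,(aN)^j}\ge\frac{|A|^{-j}}C.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:optimal}
The list has at most $\ell^{\tau/\eps}\cdot\poly(k,\ell,1/\eps)$ points. For any $0<\beta\le1/2$, a randomized algorithm finds it with probability at least $1-\beta$ in time $O^*(\ell^{\tau/\eps}N\log(1/\beta))$.
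\end{theorem}

\begin{proof}
Let $t=\lceil a/\eps\rceil$ and $\theta=2(\ln C)/t$. A \emph{round} runs the $t$-step walk and outputs its harvest, if there is one. It also outputs the result of \textsc{WeightedPrune} with weights $u(W_j)$ and threshold $\theta$, for every nonzero $W_j$ with $j<t$.

The parameter of Theorem~\ref{thm:weighted} satisfies
\[L\le\ell^{a/\eps+1}e^{2t\theta}=\ell^{\tau/\eps+2}C^4,\]
and the harvest has at most $\ell^t\le\ell^{\tau/\eps+2}$ points. So a round takes time $O^*(\ell^{\tau/\eps}N)$ and outputs at most $M=\ell^{\tau/\eps}\cdot\poly(k,\ell,1/\eps)$ points.

Let $x$ be in the list, and apply Lemma~\ref{lem:walk} to $A=\{i:x\in H_i\}$. In case (i), $x$ is in the harvest. In case (ii), $x$ is output by Theorem~\ref{thm:weighted}. So each point of the list is output with probability at least $1/(2C)$, and the list has at most $2CM$ points. By a union bound, $\lceil2C\ln(2CM/\beta)\rceil$ independent rounds find all of them with probability at least $1-\beta$.
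\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We recall the \emph{grid} of Chen and Zhang~\cite{CZ25} in an FRS code with $q\ge\ell$. Take disjoint sets $G_1,\dots,G_d$ of $w$ coordinates each, where $(d-1)w<RN$. Let $f_j$ be the monic polynomial whose roots are the evaluation points in the sets $G_{j'}$ with $j'\ne j$. Its degree is less than $Rn$.

Consider the polynomials $\sum_j\alpha_jf_j$, with all $\alpha_j$ in a fixed set of $\ell$ field elements. On a coordinate of $G_j$, the symbol is $\alpha_j$ times a fixed nonzero vector. So we obtain $\ell^d$ distinct codewords that take only $\ell$ values on each of $dw$ coordinates.

For $R+\eps<1$ and large $N$, we may take $d=\lceil R/\eps\rceil$ and $w=\lfloor(R+\eps)N/d\rfloor+1$. This gives a list of size at least $\ell^{R/\eps}$ at radius $1-R-\eps$, so Theorem~\ref{thm:intro2} is tight up to its polynomial factor.

Conjecture~3.6 of~\cite{CZ25} concerns integers $\ell,j\ge2$ and rates $R\le\frac{j-1}j$. It asserts that, for large enough $m$ and $N$, lists have size at most $\ell^j-1$ at any fixed radius below
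\[(1-\ell^{1-j})\Bigl(1-\frac{jR}{j-1}\Bigr).\]
Two grids side by side do better than this.

\begin{proposition}\label{prop:false}
The conjecture fails for $\ell=2$, $j=6$ and $R=2/5$.
\end{proposition}

\begin{proof}
The conjecture allows at most $63$ codewords at radii below $\frac{31}{32}\cdot\frac{13}{25}=\frac{403}{800}$. Take $d=5$ and $w=\lceil N/10\rceil-1$, so that $4w<RN$ and $10w<N$. Build two grids on disjoint sets of $5w$ coordinates. Translate the second by a codeword so that it is disjoint from the first, which is possible for large $N$.

On the coordinates of each grid, let $S_i$ consist of the two values of that grid. Then $64$ codewords disagree with $S$ on at most a $1-5w/N=\frac{400}{800}+o(1)$ fraction of the coordinates. This holds for every $m$.
\end{proof}

\section{Removing the Randomness}\label{sec:derand}

\subsection{Splitting a Design into Small Designs}

A \emph{block} is a sequence of coordinates, with repetitions allowed. It defines an instance of its own.

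\begin{lemma}\label{lem:blocks}
Let $0<\sigma<1$ and $B=\lceil9\sigma^{-2}\ln(k/\sigma)\rceil$. In deterministic time $\poly(k,1/\sigma,\log q)\cdot\tO(N)$ one can compute $N$ blocks of length $B$, in which every coordinate occurs exactly $B$ times in total. One can also mark at least $(1-\sigma)N$ of them, so that every marked block is a $(\tau+\sigma)$-design.
\end{lemma}

\begin{proof}
For subspaces $K,X,Y$ we have
\begin{equation}\label{eq:super}
\dim(K\cap(X+Y))+\dim(K\cap X\cap Y)\ge\dim(K\cap X)+\dim(K\cap Y).
\end{equation}
A \emph{weighted flag} $F$ assigns nonnegative weights $F(W)$ to a nested family of nonzero subspaces. Write $\langle F,K\rangle=\sum_WF(W)\dim(W\cap K)$.

\emph{Merging flags.} Given weighted flags $F_1,F_2$, we can compute a weighted flag $F$ such that
\[\langle F,K\rangle\ge\langle F_1,K\rangle+\langle F_2,K\rangle\quad\text{for all }K,\]
with equality for $K=V$. Indeed, Gaussian elimination finds a basis in which all members of both flags are coordinate subspaces. Give each basis vector the total weight of the members that contain it. Let $F$ consist of the spans of the upper level sets of this function, weighted by the gaps between consecutive levels. By~\eqref{eq:super}, the dimension of the intersection of $K$ with a coordinate subspace is a supermodular set function. The inequality is then the concavity of its Lov\'asz extension~\cite{Lov83}.

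\emph{Matching flags to coordinates.} Given weighted flags $F_1,\dots,F_N$, we find a permutation $\pi$ with
\begin{equation}\label{eq:match}
\sum_b\langle F_b,K_{\pi(b)}\rangle\le\tau\sum_b\langle F_b,V\rangle.
\end{equation}
Merge the flags along a balanced binary tree, obtaining a flag $F_I$ for the set $I$ of leaves below each node. For a set $J$ of $|I|$ coordinates, put $v(I,J)=\frac1{|I|}\sum_{i\in J}\langle F_I,K_i\rangle$. By the design property, $v([N],[N])$ is at most the right side of~\eqref{eq:match}.

Let $I$ have children $I_1,I_2$. Split $J$ uniformly at random into sets $J_1,J_2$ of sizes $|I_1|,|I_2|$. Then
\[\E[v(I_1,J_1)+v(I_2,J_2)]=\frac1{|I|}\sum_{i\in J}\bigl(\langle F_{I_1},K_i\rangle+\langle F_{I_2},K_i\rangle\bigr)\le v(I,J).\]
The best split is found by sorting $J$ according to $\langle F_{I_1},K_i\rangle/|I_1|-\langle F_{I_2},K_i\rangle/|I_2|$. Recursing from the root gives $\pi$, using $O(N\log N)$ evaluations of $\langle\cdot,\cdot\rangle$.

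\emph{Building the blocks.} Let $\delta=\sigma/3$ and $z=1+\delta$. Each block $b$ keeps a chain $(W_{b,j})_j$ as in Section~\ref{sec:tables}, without tables. Let $F_b$ give weight $z^j$ to each nonzero $W_{b,j}$, for $j\in\Z$, adding the weights of equal subspaces. Then $\langle F_b,V\rangle$ is the potential of the chain.

In each of $B$ rounds, compute $\pi$ as above, append $\pi(b)$ to block $b$, and insert $K_{\pi(b)}$ into its chain. By~\eqref{eq:increment} and~\eqref{eq:match}, each round multiplies the total potential by at most $1+\delta\tau$. By~\eqref{eq:depth}, the final depths satisfy $\E_b\,z^{r_b}\le ke^{\delta\tau B}$. Markov's inequality and $\ln z\ge\delta/(1+\delta)$ show that all but $\sigma N$ blocks have
\[r_b\le\frac{1+\delta}\delta\bigl(\ln(k/\sigma)+\delta\tau B\bigr)\le(1+\delta)(\delta+\tau)B\le(\tau+\sigma)B.\]
Mark the blocks with $r_b\le(\tau+\sigma)B$. An insertion is a sequence of uncrossings, so~\eqref{eq:super} gives, for every subspace $W$,
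\[\sum_{i\text{ in block }b}\dim(W\cap K_i)\le\sum_{j\ge1}\dim(W\cap W_{b,j})\le r_b\dim W.\qedhere\]
\end{proof}

\subsection{Pruning Small Designs}

\begin{lemma}\label{lem:small}
For $\ell\ge2$, the list can be found deterministically in time $O^*\bigl(\ell^{\tau/\eps}\,2^{O(\log^3(2kN/\eps))}\bigr)$.
\end{lemma}

\begin{proof}
Let $d=a/\eps$ and $t=\lfloor d/(2\log_2(2N))\rfloor$. If $t=0$, then $(1/a)^d\le(1/\eps)^{2\log_2(2N)}$, and Corollary~\ref{cor:uniform} suffices.

Otherwise let $\theta=2(\ln C)/t$. Enumerate all runs of the $t$-step walk, with their probabilities, and output all their harvests. There are at most $(2N)^t\le2^{d/2}$ runs and at most $\ell^{d/2}$ points per harvest, so this takes time $O^*(\ell^d\,\poly(N))$. The probabilities have the common denominator $((NC)!)^t$, which has polynomially many bits.

For $W\ne0$, let $\nu(W)$ be the expected number of visits to $W$ at times $j<t$. The measure $\nu$ has total mass at most $t$, and its support has size at most $(2N)^t$. Define the distance between two subspaces in the support to be $\|u(W)-u(W')\|_1$, and let $\Delta=2\theta\lceil aN\rceil$.

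Call $W$ \emph{heavy} if the ball of radius $2\Delta$ around it has $\nu$-mass at least $1/(2C)$. Greedily choose a maximal set of heavy subspaces at pairwise distances greater than $4\Delta$. Their balls are disjoint, so at most $2Ct$ are chosen. This step examines at most $(2N)^{2t}\le\ell^d$ pairs.

For each chosen $W'$, run \textsc{WeightedPrune} with weights $u(W')$ and threshold $\theta'=20\theta\ln C$. Since $\theta'(d+1)=O(\log^2C\cdot\log(2N))$, Theorem~\ref{thm:weighted} gives the claimed running time.

For correctness, let $x$ be a point of the list that is in no harvest. Let $A$ be a set of exactly $\lceil aN\rceil$ coordinates with $x\in H_i$. Call $W$ in the support of $\nu$ \emph{good} if $\rho(u(W),A)\le\theta$. Case (i) of Lemma~\ref{lem:walk} cannot occur, so the good subspaces have $\nu$-mass at least $1/(2C)$.

Let $u=u(W)$ for a good $W$. Since $1-u_i\le\ln(1/u_i)$, we have $\sum_{i\in A}(1-u_i)\le\theta|A|$. Since $\sum_iu_i\le|A|$, we also have $\sum_{i\notin A}u_i\le\theta|A|$. Thus $\|u-\mathbf 1_A\|_1\le\Delta$.

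It follows that the good subspaces are within distance $2\Delta$ of each other, so they are all heavy. By maximality, some chosen $W'$ is within $4\Delta$ of a good one. Hence $\|u(W')-\mathbf 1_A\|_1\le5\Delta=10\theta|A|$. By convexity, $\ln(1/y)\le2(1-y)\ln C$ for $y\in[1/C,1]$. So $\rho(u(W'),A)\le\theta'$, and $x$ is output.
\end{proof}

\begin{theorem}\label{thm:derand}
The list can be found deterministically in time $O^*\bigl(\ell^{\tau/\eps}\,2^{O(\log^3(2k/\eps))}N\bigr)$.
\end{theorem}

\begin{proof}
For $\ell=1$, use Theorem~\ref{thm:decode} with $s=\lceil1/\eps\rceil$. For $\ell\ge2$, apply Lemma~\ref{lem:blocks} with $\sigma=\eps^2/6$, so that $B=\poly(k/\eps)$.

On each marked block, use Lemma~\ref{lem:small} to find the points with agreement at least $a-2\sigma$. The block is a $(\tau+\sigma)$-design, so its gap is $\eps-3\sigma=\eps-\eps^2/2$. By~\eqref{eq:slack}, each block takes time $M=O^*(\ell^{\tau/\eps}2^{O(\log^3(2k/\eps))})$, and so it yields at most $M$ points.

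Let $x$ be in the list. Its agreements in the $N$ blocks have average $\agr(x)\ge a$, so at least $2\sigma N$ of them are at least $a-2\sigma$. Hence $x$ is found in at least $\sigma N$ marked blocks. At most $M/\sigma$ points are found this often. We identify them by sorting, and test each one.
\end{proof}

\subsection{List Recovering FRS Codes}

\begin{corollary}\label{cor:recover}
Let $R+\eps\le1$ and $m\ge3C_0\ell/\eps^3$. For an $m$-folded Reed-Solomon code of rate $R$ and input lists of size at most $\ell$,
\[|\calL(S,1-R-\eps)|\le\ell^{R/\eps}\cdot\poly(\ell/\eps).\]
The list can be computed in time $\ell^{R/\eps}\cdot\Gamma\cdot\poly(m,\log q)\cdot\tO(N)$, where
\begin{enumerate}[(i)]
\item $\Gamma=\log(1/\beta)$ for a randomized algorithm with failure probability at most $\beta\le1/2$;
\item $\Gamma=\min\bigl\{(R+\eps)^{-R/\eps},\ 2^{O(\log^3(2\ell/\eps))}\bigr\}$ for a deterministic algorithm.
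\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:flat}(b) gives a flat of dimension $k\le C_0\ell/\eps$. Since $m\ge3k/\eps^2$, we have $\tau_k\le R+\eps^2/2$. So the instance is an $(R+\eps^2/2)$-design, with $a=R+\eps$ and gap $\eps'=\eps-\eps^2/2$. By~\eqref{eq:slack}, $a/\eps'\le R/\eps+2$.

Theorem~\ref{thm:optimal} now gives the list size and (i). Corollary~\ref{cor:uniform} and Theorem~\ref{thm:derand} give (ii).
\end{proof}

\end{document}
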